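\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\subjclass[2020]{35J92, 35B45, 35B53, 35B65.}
\keywords{Quasilinear elliptic equations, supercritical nonlinearities, Neumann boundary conditions, a priori estimates, partial regularity.}

\title[Supercritical $p$-Laplacian problems without symmetry]{Rigidity and regularity for supercritical $p$-Laplacian Neumann problems without symmetry}
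\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, we study the positive solutions of $-\Delta_pu=f(u)$ with Neumann conditions in an arbitrary smooth bounded domain of $\R^N$. We assume the Ambrosetti--Rabinowitz condition with exponent $q>p$ and show that, however large $N$ is, the solutions obey the a priori estimates of dimension $k=\lfloor pq/(q-p)\rfloor$. If $k<p$, as happens for every non-integer $p$ when $q$ is large, no upper bound on $f$ is needed. Otherwise we require growth below the Serrin exponent of dimension $k$, and we show that this exponent is sharp. We obtain universal gradient and energy estimates, and we prove that a small domain of any shape carries a non-constant solution exactly when $f$ has infinite $p$-slope at its positive zero. The method uses no monotonicity formula. It also extends Pacard's partial regularity theorem to $-\Delta_pu=u^{q-1}$ for all but finitely many supercritical exponents.
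\end{abstract}

\maketitle

\section{Introduction}
\subsection{Hypotheses and main results}
Let $1<p<\infty$, let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain, and let $\Omega_R:=R\,\Omega$. This paper deals with the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_pu=f(u)&\text{in }\Omega_R,\\
u>0&\text{in }\Omega_R,\\
\partial_\nu u=0&\text{on }\partial\Omega_R,
\end{cases}
\end{equation}
whose model is $f(s)=s^{q-1}-s^{p-1}$ with $q>p$. By a solution of \eqref{main} we mean a bounded weak solution. Such a solution is $C^1$ up to the boundary \cite{Lieberman}. We use the following conditions:
\begin{itemize}
\item[$(f_{\rm reg})$] $f\in C([0,\infty))$;
\item[$(f_{\rm eq})$] $f(0)=f(1)=0$, $f<0$ in $(0,1)$ and $f>0$ in $(1,\infty)$;
\item[$(f_1)$] the $p$-slope $C_1:=\lim_{s\to1}\frac{f(s)}{|s-1|^{p-2}(s-1)}$ exists in $[0,\infty]$.
\end{itemize}
Under essentially these hypotheses, and with no restriction on the growth of $f$, Boscaggin, Colasuonno and Noris \cite{BCN} found non-constant radial solutions in every ball if $C_1=\infty$, and in large balls if $C_1<\infty$. We ask whether this alternative is the true one, for all solutions and in all domains. The obstacle is that a non-radial solution of a supercritical equation might concentrate on a set of positive dimension, with no control on its energy.

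The answer depends on the behavior of $f$ at infinity. With $F(s):=\int_1^sf$, we assume
\begin{itemize}
\item[$(f_q)$] there is $q>p$ such that $0<qF(s)\le sf(s)$ for all large $s$.
\end{itemize}
This is a \emph{lower} bound on the growth of $f$. It determines an integer
\[
k:=\Big\lfloor\frac{pq}{q-p}\Big\rfloor\ge1,
\]
which will take over the role of the dimension. We consider two upper bounds, of which the second is weaker:
\begin{itemize}
\item[$(f_\infty)$] either $k<p$, or $f(s)=O(s^\sigma)$ at infinity with $(k-p)\sigma<k(p-1)$;
\item[$(f_\infty')$] either $k<p$, or $f(s)=O(s^\sigma)$ at infinity with $(k-p)(\sigma+1)<kp$.
\end{itemize}
They say that $f$ is subcritical in $\R^k$, in the sense of Serrin and of Sobolev respectively. Neither involves $N$.

\begin{remark}\label{remhp}
We have $k<p$ if and only if $p$ is not an integer and $q>p\lceil p\rceil/(\lceil p\rceil-p)$. In that case there is no upper bound on $f$ at all. For example, if $p\notin\mathbb N$, then $(f_q)$ and $(f_\infty)$ hold when $f(s)=e^s$ or $f(s)=e^{e^s}$ for large $s$.

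For $f(s)=s^{q-1}$ and for the model nonlinearity, $(f_\infty')$ means that $pq/(q-p)\notin\mathbb N$, and $(f_\infty)$ means that
\begin{equation}\label{nonres}
\Big[\frac{p(q-1)}{q-p},\frac{pq}{q-p}\Big]\cap\mathbb N=\emptyset .
\end{equation}
For every $p$, condition \eqref{nonres} holds when $q$ is large. If $N-1\le p<N$, it holds for all supercritical exponents $q>Np/(N-p)$.
\end{remark}

\begin{theorem}\label{th:main}
Let $f$ satisfy $(f_{\rm reg})$, $(f_{\rm eq})$, $(f_1)$, $(f_q)$ and $(f_\infty)$. There exist $R_*,C>0$ such that, for $R<R_*$:
\begin{itemize}
\item[(i)] every solution of \eqref{main} satisfies $\|u-1\|_\infty\le CR^{p/(p-1)}$;
\item[(ii)] problem \eqref{main} has a non-constant solution if and only if $C_1=\infty$.
\end{itemize}
If $(f_\infty)$ is replaced by $(f_\infty')$, the same holds within the class of solutions with $R^{p-N}\int_{\Omega_R}|\nabla u|^p\le L$, for any $L>0$. The constants then depend also on $L$.
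\end{theorem}

For the model nonlinearity, $C_1=0$ if $p<2$ and $C_1=\infty$ if $p>2$.

\begin{corollary}
Let $f(s)=s^{q-1}-s^{p-1}$, assume \eqref{nonres}, and let $R$ be small.
\begin{itemize}
\item[(i)] If $1<p<2$, then $u\equiv1$ is the only solution of \eqref{main}. This applies in particular to every $q>2p/(2-p)$, in every dimension.
\item[(ii)] If $p>2$, then \eqref{main} has a non-constant solution, and all solutions tend uniformly to $1$ as $R\to0$.
\end{itemize}
\end{corollary}

Theorem \ref{th:main} rests on local estimates, which hold for unbounded solutions as well. Let $u\ge0$ be a weak solution of $-\Delta_pu=f(u)$ with $u\in W^{1,p}_{\rm loc}$ and $uf(u)\in L^1_{\rm loc}$. It is called \emph{stationary} if
\begin{equation}\label{stress}
\dv\Big[\Big(\frac1p|\nabla u|^p-F(u)\Big)I-|\nabla u|^{p-2}\nabla u\otimes\nabla u\Big]=0
\end{equation}
in the sense of distributions. Locally bounded solutions are stationary.

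\begin{theorem}\label{th:universal}
Let $f$ satisfy $(f_{\rm reg})$, $(f_q)$ and $(f_\infty)$. There exist a constant $C$ and a non-decreasing function $\Theta:[0,\infty)\to[0,\infty)$, depending only on $N,p,f$, with the following property. Every stationary solution in $B_2$ is continuous from $B_1$ into $[0,\infty]$, is $C^1$ where it is finite, and satisfies
\[
|\nabla u|\le\Theta(u)\ \text{ in }B_1\cap\{u<\infty\},\qquad\int_{B_1}\big(|\nabla u|^p+u|f(u)|\big)\le C .
\]
Moreover, under \eqref{nonres}, every positive $C^1$ solution of $-\Delta_pu=u^{q-1}$ in an open set $D\subset\R^N$ satisfies
\begin{equation}\label{gradpower}
|\nabla u(x)|\le C(N,p,q)\Big(u(x)^{q/p}+\frac{u(x)}{\dist(x,\partial D)}\Big).
\end{equation}
\end{theorem}

For $D=\R^N$, \eqref{gradpower} says that $u^{1-q/p}$ is Lipschitz. Hence, under \eqref{nonres}, no positive entire solution satisfies $\liminf_{|x|\to\infty}|x|^{p/(q-p)}u(x)=0$.

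\begin{theorem}\label{th:partial}
Let $p<N$, and let $f$ satisfy $(f_{\rm reg})$, $(f_q)$ and $(f_\infty')$. Then every stationary solution is $C^1$ outside a closed set $\Sigma$ of zero $p$-capacity. If $f(s)=s^{q-1}$, with $q>Np/(N-p)$ and $pq/(q-p)\notin\mathbb N$, then $\mathcal H^{N-\frac{pq}{q-p}}(\Sigma)=0$.
\end{theorem}

Our last result shows that the Serrin exponent in $(f_\infty)$ cannot be improved when $k>p$, and that some upper bound on $f$ is needed when $k=p$.

\begin{theorem}\label{th:sharp}
Let $q>p$ be such that $pq/(q-p)\notin\mathbb N$ and $k\ge p$. There exist $f$ satisfying $(f_{\rm reg})$, $(f_{\rm eq})$, $(f_q)$ and $(f_1)$ with $C_1=0$, and radii $R_j\to0$, such that \eqref{main} has a non-constant solution in each ball $B_{R_j}\subset\R^k$. If $k>p$, then for any given $\sigma>\max\{q-1,\frac{k(p-1)}{k-p}\}$ one can have $f(s)=O(s^\sigma)$.
\end{theorem}

\subsection{Earlier literature}
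For $p=2$ and subcritical powers, Lin, Ni and Takagi \cite{LNT} proved that small domains carry only the constant solution. Lin and Ni \cite{LN} obtained the same conclusion for radial solutions with supercritical powers. At the critical exponent it can fail \cite{AY,WWY}; see \cite{DRW} for positive results under an energy bound. An exponential nonlinearity in the plane is treated in \cite{Seo}. For general $p$, Ciraolo, Corso and Roncoroni \cite{CCR} proved rigidity in convex domains under a subcriticality condition. The supercritical results of \cite{BNW,BCN} concern radial solutions. We do not exclude $p=2$, but our subject is the quasilinear equation, with nonlinearities that need not have any scaling.

Harnack inequalities and universal estimates for $-\Delta_pu=f(u)$ go back to Serrin \cite{Serrin}. Serrin and Zou \cite{SZ} extended them up to the Sobolev exponent of $\R^N$. Beyond that exponent, the regularity theory of stationary solutions has been developed for the Laplacian: by Pacard \cite{Pacard} for powers, through a monotonicity formula, and recently in \cite{FWWW} for $e^u$. No analogue of Pacard's formula is known for $p\ne2$; see the discussion in \cite{Le}, which concerns solutions of finite Morse index. We know of no earlier version of Theorems \ref{th:main}, \ref{th:universal} or \ref{th:partial} for supercritical quasilinear equations without symmetry or stability.

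The idea that concentration is impossible when a certain dimension is not an integer is not ours. It was used by Wang and Wei \cite{WW} for the semilinear Lane--Emden equation, and by Naber, Valtorta and Veronelli \cite{NVV} for $p$-harmonic maps. Both works assume an energy bound and rely on a monotonicity formula.

\subsection{Main ideas of the proofs and plan of the paper}
Where the energy concentrates, the averages of $|\nabla u|^p$ and $uf(u)$ almost agree. By $(f_q)$, the average of the tensor in \eqref{stress} then has at least $N-k$ positive eigenvalues. A divergence-free matrix measure of rank at least $N-k$ cannot charge sets of smaller dimension \cite{ADHR}. We need a quantitative form of this fact, and we prove it by following $L^{1+\eps}$ norms along the heat flow. Stolyarov \cite{Stolyarov} used this device for related dimension estimates.

We iterate the estimate on a tree of cubes, stopping where the energy is no longer concentrated. Apart from a small fraction of the energy, we are left with cubes on which the solution satisfies the Morrey bounds of a dimension $d$ close to $k$. There Hedberg's argument \cite{Hedberg} allows us to treat the nonlinearity as subcritical.

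Section \ref{sec:prelim} collects known estimates, and Section \ref{sec:linear} contains the heat flow argument. The iteration is carried out in Sections \ref{sec:stop} and \ref{sec:local}. Theorems \ref{th:universal}, \ref{th:partial} and \ref{th:main} are proved in Sections \ref{sec:proofloc} and \ref{sec:proofmain}. In Section \ref{sec:examples} we prove Theorem \ref{th:sharp} and list the cases that we do not cover.

\section{A priori estimates via the stress-energy tensor}

\subsection{Preliminary results}\label{sec:prelim}
Throughout this section $f$ satisfies $(f_{\rm reg})$, $(f_q)$ and at least $(f_\infty')$. After adding a constant to $F$, we have
\begin{equation}\label{AR}
0\le qF(s)\le sf(s)+C,\qquad f(s)\ge cs^{q-1}-C\qquad\text{for all }s\ge0 .
\end{equation}
We fix a real number $d>k$ as follows. If $k<p$, we take $d<p$. If $k\ge p$, we take $d$ so close to $k$ that the inequality assumed in $(f_\infty)$, or in $(f_\infty')$, holds with $d$ in place of $k$. Constants depend only on $N,p,q,\sigma,d,f$, unless indicated. In the local arguments we suppose $p<N$. The case $p\ge N$ follows by regarding $u$ as a function of more variables.

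To include boundary points, we allow a Lipschitz Riemannian metric $g$ and consider
\begin{equation}\label{local}
-\Delta_{p,g}u=\lambda f(u),\qquad0<\lambda\le1,\qquad\|g-I\|_{W^{1,\infty}}\le\delta_0 .
\end{equation}
The small number $\delta_0$ will be fixed in Lemma \ref{lem:good}. We introduce the measures
\[
d\omega:=\lambda(1+|f(u)|)\,dx,\qquad dE:=|\nabla u|^p\,dx+(1+u)\,d\omega .
\]
A weak solution $u\ge0$ of \eqref{local} in a ball is \emph{admissible} if $E$ is locally finite and, for all vector fields $X\in C^1_c$,
\begin{equation}\label{almost}
\Big|\int\Big(\frac{|\nabla u|^p}p-\lambda F(u)\Big)\dv X-|\nabla u|^{p-2}DX\,\nabla u\cdot\nabla u\Big|\le\delta_0\int(|X|+|DX|)\,dE .
\end{equation}
For $r\le1$ the function $u(x+r\,\cdot)$ is again admissible, with $\lambda r^p$ in place of $\lambda$. Under this scaling $E$ and $\omega$ are multiplied by $r^{p-N}$. By truncation, compactly supported $W^{1,p}$ functions bounded by $C(1+u)$ can be used as test functions in \eqref{local}.

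A Lipschitz solution is admissible if $\|g-I\|_{W^{1,\infty}}$ is small enough. Indeed, it minimizes the convex functional
\[
v\mapsto\int\Big(\frac1p|\nabla v|_g^p-\lambda f(u)v\Big)\,d{\rm vol}_g
\]
under compactly supported variations. Differentiate along $v=u\circ({\rm id}+tX)$ and use $f(u)\nabla u=\nabla F(u)$. This gives \eqref{almost} with $C\|g-I\|_{W^{1,\infty}}$ in place of $\delta_0$.

We always take the representative $u(x)=\lim_{r\to0}\operatorname{ess\,inf}_{B_r(x)}u$. The next lemma restates the classical estimates for supersolutions.

\begin{lemma}\label{lem:pot}
There is $\gamma\in(0,1)$ such that, if $u$ is admissible in $B_{10r}(x)$, $r\le1$, and $L:=1+\inf_{B_r(x)}u$, then
\begin{gather}
\fint_{B_{2r}(x)}u^\gamma\le CL^\gamma,\qquad r^{p-N}\omega(B_r(x))\le CL^{p-1},\label{harnack}\\
u(x)\le CL+C\int_0^{2r}\big(t^{p-N}\omega(B_t(x))\big)^{\frac1{p-1}}\frac{dt}t .\label{wolff}
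\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal A(y,\xi)=(A(y)\xi\cdot\xi)^{(p-2)/2}A(y)\xi$, with $A$ measurable, symmetric and uniformly elliptic. Let $U\ge0$ be $\mathcal A$-superharmonic in $B_{3\rho}(y)\subset\R^n$, $p\le n$, and put $\mu=-\dv\mathcal A(\cdot,\nabla U)$. The weak Harnack inequality \cite[Chapter 3]{HKM} gives $\fint_{B_\rho(y)}U^\gamma\le C\inf_{B_\rho(y)}U^\gamma$. By \cite[Theorem 1.6]{KM},
\[
cW(\rho)\le U(y)\le C\inf_{B_\rho(y)}U+CW(2\rho),\qquad W(\rho):=\int_0^\rho\big(t^{p-n}\mu(B_t(y))\big)^{\frac1{p-1}}\frac{dt}t .
\]
Since $f$ may be negative, we add a variable $z\in(0,20)$ and set
\[
U:=u+z,\qquad V:=\big(\sqrt{\det g}\,|\nabla u|_g^{p-2}g^{-1}\nabla u,\ K(21-z)\big).
\]
For $K$ large, $-\dv V$ is comparable to $1+\lambda|f(u)|$. With $\xi:=\nabla U$, we have $V\cdot\xi\ge c|\xi|^p$ and $|V|\le C|\xi|^{p-1}$. Hence $V=\mathcal A(\cdot,\nabla U)$ for the uniformly elliptic matrix
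\[
A:=\frac{v\otimes v}{v\cdot\xi}+I-\frac{\xi\otimes\xi}{|\xi|^2},\qquad v:=(V\cdot\xi)^{\frac{2-p}p}V .
\]
We apply the quoted results with $n=N+1$ and centers in $\{z=10\}$. The choice $\rho=3r$ gives \eqref{harnack}, and $\rho=r$ gives \eqref{wolff}.
\end{proof}

\subsection{The associated linear problem}\label{sec:linear}
For a cube $Q$ we denote its side by $\ell(Q)$, and the open concentric cube of side $a\ell(Q)$ by $aQ$. If $1/\rho\ge4$ is an integer, the \emph{children} of $Q$ are the $\rho^{-N}$ equal cubes into which $Q$ is divided.

\begin{lemma}\label{lem:heat}
For every $d_1>k$ there exist $\eps,C>0$ with the following property. Let $Q$ be a unit cube. Let $\mu,G$ be non-negative measures on $3Q$, and let $\Xi$ be a measure on $3Q$ with values in the positive semidefinite matrices. Assume that
\[
\mu(3Q)\le1,\qquad\tr\Xi=\mu,\qquad qG\le\mu,
\]
and that $T:=(\mu/p-G)I-\Xi$ is divergence free. Then, for every $\rho$ as above,
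\[
\sum_{Q'\text{ child of }Q}\mu\big(\overline{3Q'}\big)^{1+\eps}\le C\rho^{(N-d_1)\eps}.
\]
\end{lemma}

\begin{proof}
Let $H_t$ be the heat kernel. Take $\zeta\in C_c^\infty(3Q)$ with $0\le\zeta\le1$ and $\zeta=1$ on $2Q$. We may assume $\zeta^2\mu\ne0$. For $0<t\le1$ set
\[
a:=H_t*(\zeta^2\mu),\qquad b:=H_t*\mu,\qquad S:=\frac{H_t*(\zeta^2T)}a,\qquad\xi:=\nabla\log a .
\]
The symmetric matrix $S$ is bounded by a dimensional constant. It has the form $\vartheta I-S'$, where $\vartheta\ge\frac1p-\frac1q$, $S'\ge0$ and $\tr S'=1$. At most $k$ eigenvalues of $S'$ exceed $\frac1{k+1}$. So at most $k$ eigenvalues of $S$ are smaller than
\[
c_0:=\frac1p-\frac1q-\frac1{k+1},
\]
which is positive by the definition of $k$. Take $\psi\in C_c^\infty(-c_0,c_0)$ with $0\le\psi\le1$ and $\psi(0)=1$, and let $P:=\psi(S)$. Then
\[
P\ge0,\qquad\tr P\le k,\qquad|\nabla P|\le C|\nabla S|,\qquad|(I-P)\xi|\le C|S\xi| .
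\]
Since $\dv T=0$, the field $e:=\dv(aS)$ equals $H_t*(2\zeta T\nabla\zeta)$. By the Cauchy--Schwarz inequality, $|e|^2\le Cab$. Moreover
\begin{equation}\label{twofacts}
S\xi=\frac ea-\dv S,\qquad D^2\log a\ge-\frac I{2t}.
\end{equation}
The second relation holds because $\exp(|x|^2/4t)\,a$ is a positive superposition of exponentials of linear functions, and so is log-convex.

For $0<\eps<1/N$ put $r:=1+\eps$ and
\[
Z:=\int a^r,\qquad W:=\int a^r|S|^2,\qquad\mathcal I:=\int a^r|\xi|^2,\qquad\mathcal J:=\int a^r|\nabla S|^2 .
\]
The function $a$ has Gaussian decay, while $\xi$, $S$ and their derivatives grow at most polynomially. This justifies the integrations by parts below. From \eqref{twofacts},
\[
\int a^rP\xi\cdot\xi=-\frac1r\int a^r\big(P:D^2\log a+\dv P\cdot\xi\big)\le\frac k{2t}Z+C\sqrt{\mathcal I\mathcal J}.
\]
As $a\le b$, we have $\int a^{r-2}|e|^2\le C\int b^r\le Ct^{-N\eps/2}\le Ct^{-1/2}$. Therefore
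\[
\int a^r(I-P)\xi\cdot\xi\le C\sqrt{\mathcal I}\,\big(\mathcal J+t^{-1/2}\big)^{1/2}.
\]
Fix $d_2\in(k,d_1)$. Adding the last two estimates and using Young's inequality, we find $K$, independent of $\eps$, such that
\begin{equation}\label{fisher}
\mathcal I\le\frac{d_2}{2t}Z+K\big(\mathcal J+t^{-1/2}\big).
\end{equation}

Next, $\partial_ta=\Delta a$ and $\partial_tS=\Delta S+2\xi\cdot\nabla S$. Hence $Z'=-r\eps\mathcal I$ and
\[
W'=-2\mathcal J-r\eps\int a^r|\xi|^2|S|^2-2\eps\int a^r\xi\cdot\nabla|S|^2\le-\mathcal J+C\eps^2\mathcal I .
\]
The function $\tilde Z:=Z-2K\eps W$ satisfies $(1-CK\eps)Z\le\tilde Z\le Z$. By \eqref{fisher}, for $\eps$ small,
\[
-\tilde Z'\le\eps(r+CK\eps^2)\mathcal I-2K\eps\mathcal J\le\frac{\eps d_1}{2t}\tilde Z+Ct^{-1/2}.
\]
We multiply by $t^{\eps d_1/2}$ and integrate over $(t,1)$. Since $Z(1)\le C$, we get $Z(t)\le Ct^{-\eps d_1/2}$. Finally, for $t=\rho^2$ we have $a\ge c\rho^{-N}\mu(\overline{3Q'})$ on each child $Q'$, and the lemma follows.
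\end{proof}

\subsection{A stopping time argument}\label{sec:stop}
Let $Q_0$ be the cube of side $1/(3N)$ centered at the origin, and let $\tau:=1/(6N)$. Then $B_\tau\subset Q_0$ and $3Q_0\subset B_{1/2}$. We fix $d_0\in(k,d)$. For $u$ admissible in $B_{10}$ and a cube $Q\subset Q_0$, we write
\[
\Lambda_Q:=1+\inf_{3Q}u .
\]

\begin{lemma}\label{lem:good}
There exist $\eps,\rho,\delta_0>0$ such that, if $u$ is admissible in $B_{10}$, $Q\subset Q_0$ and $\Lambda_Q\,\omega(3Q)\le\delta_0E(3Q)$, then
\[
\sum_{Q'\text{ child of }Q}E(3Q')^{1+\eps}\le\rho^{(N-d_0)\eps}E(3Q)^{1+\eps}.
\]
\end{lemma}

\begin{proof}
Take $d_1\in(k,d_0)$ and the corresponding $\eps,C$ from Lemma \ref{lem:heat}. Choose $\rho$ with $2^{1+\eps}C\rho^{(d_0-d_1)\eps}<1$. Suppose that the statement fails along a sequence $\delta_0\to0$, whose index we omit. We rescale $Q$ to a fixed unit cube and divide all measures by $E(3Q)$. Along a subsequence, the normalized measures
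\[
|\nabla u|^p\,dx,\qquad|\nabla u|^{p-2}\nabla u\otimes\nabla u\,dx,\qquad\lambda F(u)\,dx,\qquad(1+u)\,d\omega
\]
converge weakly in $3Q$ to limits $\mu$, $\Xi$, $G$, $\mu'$, and the normalized $\omega$ tends to zero. By \eqref{almost}, $(\mu/p-G)I-\Xi$ is divergence free. By \eqref{AR}, $qG\le\mu'$.

We claim that $\mu'\le\mu$. Let $\Lambda:=\delta_0^{-1/2}\Lambda_Q$. Then $\Lambda\to\infty$ and $\Lambda\,\omega(3Q)=o(E(3Q))$. By \eqref{harnack}, $|\{u>\Lambda\}\cap3Q|\to0$. The H\"older and Sobolev--Poincar\'e inequalities therefore give
\[
\|(u-\Lambda)_+\|_{L^p(3Q)}\le C|\{u>\Lambda\}\cap3Q|^{1/N}\|\nabla u\|_{L^p(3Q)}=o\big(E(3Q)^{1/p}\big).
\]
Let $0\le\varphi\in C_c^1(3Q)$. Testing \eqref{local} with $\varphi(u-\Lambda)_+$, we obtain
\[
\lambda\int\varphi(u-\Lambda)_+f(u)\,d{\rm vol}_g\le\int\varphi|\nabla u|^p\,dx+o(E(3Q)).
\]
On $\{u>\Lambda\}$ we have $1+|f(u)|=(1+o(1))f(u)$ uniformly, by \eqref{AR}. Since $1+u\le(u-\Lambda)_++2\Lambda$, the claim follows.

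Lemma \ref{lem:heat} now applies to $\mu,G,\Xi$. Also $\limsup E(3Q')/E(3Q)\le2\mu(\overline{3Q'})$ for each child $Q'$. This contradicts the choice of $\rho$.
\end{proof}

\begin{lemma}\label{lem:stop}
Let $u$ be admissible in $B_{10}$ and let $\eta>0$. There is a family $\mathcal F$ of cubes $Q\subset Q_0$, with $\sum_{Q\in\mathcal F}\mathbf 1_{3Q}\le C$, such that
\begin{equation}\label{stop1}
\int_{B_\tau}(1+u)\,d\omega\le\eta E(B_1)+C_\eta\sum_{Q\in\mathcal F}\Lambda_Q\,\omega(3Q).
\end{equation}
Moreover, for $y\in Q\in\mathcal F$ and $\ell(Q)\le t\le1/2$,
\begin{equation}\label{stop2}
\omega(B_t(y))\le C_\eta t^{N-d}\omega(B_1),\qquad E(B_t(y))\le C_\eta t^{N-d}E(B_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta:=\min\{\delta_0,\eta/2\}$ and $\kappa\ge1$. A descendant $Q$ of $Q_0$ of generation $j\ge0$ is called \emph{good} if $\Lambda_Q\,\omega(3Q)\le\delta E(3Q)$. It is called \emph{heavy} if
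\[
\omega(3Q)>\kappa\rho^{j(N-d)}\omega(B_1)\quad\text{or}\quad E(3Q)>\kappa\rho^{j(N-d)}E(B_1).
\]
Starting from $Q_0$, we subdivide a cube if it is good and not heavy, and otherwise we stop. This splits $Q_0$ into three parts.

\emph{Heavy stopping cubes.} By Lemma \ref{lem:good} and induction, the cubes reached at generation $j$ satisfy
\[
\sum E(3Q)^{1+\eps}\le\rho^{j(N-d_0)\eps}E(B_1)^{1+\eps}.
\]
At most $C\kappa^{-1}\rho^{-j(N-d)}$ of them are heavy. By H\"older's inequality, the heavy stopping cubes have total $E$-measure at most
\[
\sum_{j\ge0}\big(C\kappa^{-1}\rho^{j(d-d_0)}\big)^{\frac\eps{1+\eps}}E(B_1).
\]
We fix $\kappa=\kappa(\eta)$ so that this is at most $\frac\eta2E(B_1)$.

\emph{Points in no stopping cube.} Such a point lies in good cubes of every generation. By Lebesgue's differentiation theorem, $(1+u)\,d\omega\le\delta\,dE$ on this set.

\emph{The remaining stopping cubes.} They satisfy $E(3Q)\le\delta^{-1}\Lambda_Q\,\omega(3Q)$. Neither they nor their ancestors are heavy. This gives \eqref{stop2}: either $t\ge\ell(Q_0)$, or $B_t(y)\subset3\hat Q$, where $\hat Q\supset Q$ is a cube of the tree with side comparable to $t$.

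We list these cubes by non-increasing size, and put a cube in $\mathcal F$ unless it is contained in $\overline{3Q'}$ for a cube $Q'$ already chosen. The sets $3Q$, $Q\in\mathcal F$, cover the third part up to a null set, and \eqref{stop1} follows.

To bound the overlap, suppose that $x\in3Q\cap3Q'$ with $Q,Q'\in\mathcal F$ and $\ell(Q)<\ell(Q')$. If their centers were in the same closed orthant with vertex $x$, the center of $Q$ would lie in $\overline{3Q'}$. Then $Q\subset\overline{3Q'}$, which is excluded. So each orthant contributes cubes of a single generation, and at most $6^N$ of the sets $3Q$ contain $x$.
\end{proof}

\subsection{Two local estimates}\label{sec:local}
We denote by $\M$ the uncentered Hardy--Littlewood maximal operator. The first estimate bounds a solution in terms of its energy.

\begin{proposition}\label{prop:A}
Assume $(f_\infty')$. For every $L$ there exist $\lambda_L,C_L>0$ such that, if $u$ is admissible in $B_2$, $\lambda\le\lambda_L$ and $E(B_{3/2})+\int_{B_{3/2}}u\le L$, then $u\le C_L$ in $B_1$.
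\end{proposition}

\begin{proof}
\emph{Step 1.} Let $u$ be admissible in $B_{10}$, with $E(B_1)+\fint_{B_1}u\le K$. We show that, for every $\eta>0$,
\begin{equation}\label{formbound}
\int_{B_\tau}(1+u)\,d\omega\le2\eta E(B_1)+C_{\eta,K}\,\lambda .
\end{equation}
Let $\mathcal F$ be given by Lemma \ref{lem:stop}, and let $m:=1+\M(E|_{B_1})$. Take $Q\in\mathcal F$ with center $y$, and $x\in3Q$. By \eqref{stop2},
\[
t^{-N}E(B_t(y))\le C_{\eta,K}\min\{t^{-d},m(x)\}\qquad\text{for }\ell(Q)\le t\le1/2 .
\]
We compare the means of $u$ on the balls $B_t(y)$, $t=2^i\ell(Q)\le1/2$, by Poincar\'e's inequality. This gives
\[
\Lambda_Q\le C_{\eta,K}\Big(1+\sum_tt\min\{t^{-d},m(x)\}^{1/p}\Big)\le C_{\eta,K}\,m(x)^b,\qquad b:=\frac{(d-p)_+}{dp}.
\]
So the sum in \eqref{stop1} is at most $C_{\eta,K}\int_{B_1}m^b\,d\omega$. For $\eta'>0$,
\[
\int_{B_1}m^b\,d\omega\le\eta'E(B_1)+\lambda\int_{B_1\cap\{\eta'u<m^b\}}m^b(1+|f(u)|)\,dx .
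\]
If $k<p$, then $b=0$ and the last integral is at most $C_{\eta'}$, because $f$ is continuous. If $k\ge p$, it is at most $C_{\eta'}\int_{B_1}m^{b(1+\sigma)}$. This is bounded by $C_{\eta',K}$, because $b(1+\sigma)<1$ and $\M$ is of weak type $(1,1)$. Choosing $\eta'$ small, we get \eqref{formbound}.

\emph{Step 2.} In the same setting, let $h\ge0$ solve $\Delta_{p,g}h=0$ in $B_\tau$ with $h-u\in W_0^{1,p}(B_\tau)$. Then $\int|\nabla h|^p\le CE(B_1)$. By the interior H\"older estimate \cite{Serrin} and Caccioppoli's inequality, there is $\alpha>0$ such that
\[
\int_{B_\theta}|\nabla h|^p\le C\theta^{N-p+\alpha}E(B_1)\qquad\text{for }\theta\le\tau/2 .
\]
The function $\mathcal D:=\langle|\nabla u|_g^{p-2}\nabla u-|\nabla h|_g^{p-2}\nabla h,\nabla u-\nabla h\rangle_g$ is non-negative, and $|\nabla u|^p\le C(\mathcal D+|\nabla h|^p)$. We test both equations with truncations of $u-h$. Since $h\ge0$ and $f$ is bounded below,
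\[
\int_{B_\tau}\mathcal D\le C\int_{B_\tau}u\,d\omega+C\lambda\int_{B_\tau}|u-h|\le C\int_{B_\tau}u\,d\omega+C\lambda(1+E(B_1)).
\]
Together with \eqref{formbound}, this yields
\[
\theta^{p-N}E(B_\theta)\le C\big(\theta^\alpha+\theta^{p-N}\eta\big)E(B_1)+C_{\theta,\eta,K}\,\lambda ,
\]
with $C$ independent of $K$. We fix $\theta\le\tau/2$ and then $\eta$, both independent of $K$, so that
\begin{equation}\label{decay}
\theta^{p-N}E(B_\theta)\le\tfrac14E(B_1)+C_K'\lambda .
\end{equation}

\emph{Step 3.} Let $u$ be as in the statement and let $x\in B_1$. Put
\[
r_j:=\theta^j/20,\qquad D_j:=r_j^{p-N}E(B_{r_j}(x)),\qquad u_j:=\fint_{B_{r_j}(x)}u .
\]
We have $D_0+u_0\le D$ for some $D=D(L)\ge1$. Suppose that $D_i\le2^{-i}D$ for $i\le j$. By Poincar\'e's inequality,
\[
D_j+u_j\le2D+C\sum_{i\ge0}(2^{-i}D)^{1/p}=:K,
\]
and $K$ depends only on $L$. We apply \eqref{decay} to $u(x+r_j\,\cdot)$. If $C_K'\lambda\le1/4$, we get
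\[
D_{j+1}\le\tfrac14D_j+C_K'\lambda r_j^p\le2^{-j-1}D .
\]
By induction, $u_j\le K$ for all $j$, so $u(x)\le K$.
\end{proof}

The second estimate bounds the energy in terms of the infimum.

\begin{proposition}\label{prop:B}
Assume $(f_\infty)$. If $u$ is admissible in $B_2$ and $\inf_{B_1}u\le L$, then $E(B_{3/2})+\int_{B_{3/2}}u\le C_L$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $u$ be admissible in $B_{10}$ and let $K:=1+\inf_{B_1}u$. We show that there is $A>0$ such that, for every $\eta>0$,
\begin{equation}\label{cacc}
E(B_{\tau/2})\le C\eta E(B_1)+C_\eta K^A .
\end{equation}
Let $w:=(1+|f(u)|)\mathbf 1_{B_1}$, and let $\mathcal F$ be given by Lemma \ref{lem:stop}. Take $Q\in\mathcal F$ and $x\in3Q$. By the weak type $(1,1)$ inequality, there is $y\in Q$ with $\M(w\mathbf 1_{3Q})(y)\le C\fint_{3Q}w$. Recall from \eqref{harnack} that $\omega(B_1)\le CK^{p-1}$. We deduce that
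\[
t^{-N}\omega(B_t(y))\le C_\eta K^{p-1}\min\{t^{-d},\M w(x)\}\qquad\text{for }0<t\le1/2 .
\]
For $t\ge\ell(Q)$ this follows from \eqref{stop2} and the definition of $\M$. For $t<\ell(Q)$ the left-hand side is at most $C\omega(3Q)/|Q|$ by the choice of $y$, and the same two bounds apply to this quantity.

By \eqref{harnack}, $\inf_{B_{1/4}(y)}u\le CK$. Since $\M w(x)\ge1$, estimate \eqref{wolff} with $r=1/4$ gives
\[
\Lambda_Q\le1+u(y)\le C_\eta K\,(\M w(x))^b,\qquad b:=\frac{(d-p)_+}{d(p-1)} .
\]
Put $\beta:=0$ if $k<p$, and $\beta:=b\sigma$ otherwise. By the choice of $d$, $\beta<1$. Using the maximal theorem in $L^{1+b}$ when $b>0$, we obtain
\[
\sum_{Q\in\mathcal F}\Lambda_Q\,\omega(3Q)\le C_\eta K\lambda\int(\M w)^bw\le C_\eta K\lambda\int w^{1+b}\le C_\eta K\int_{B_1}(1+u)^\beta\,d\omega .
\]
By \eqref{stop1} and Young's inequality,
\[
\int_{B_\tau}(1+u)\,d\omega\le2\eta E(B_1)+C_\eta K^{\frac1{1-\beta}+p-1}.
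\]
Testing \eqref{local} with $\zeta^pu$, for a cut-off function $\zeta$, gives
\[
\int_{B_{\tau/2}}|\nabla u|^p\le C\int_{B_\tau}u\,d\omega+C\int_{B_1}u^p .
\]
Finally, interpolation and \eqref{harnack} give $\int_{B_1}u^p\le\eta\int_{B_1}|\nabla u|^p+C_\eta K^p$. These three inequalities prove \eqref{cacc}.

\emph{Step 2.} Let $u$ be as in the statement. Applying \eqref{harnack} along chains of balls, we get $\int_{B_{7/4}}u^\gamma\le C_L$. For $x\in B_{7/4}$ let $r_x:=(7/4-|x|)/10$. Then $\inf_{B_{r_x}(x)}u\le C_Lr_x^{-N/\gamma}$. With $A':=AN/\gamma$, the rescaled form of \eqref{cacc} implies
\[
E(B_{\tau r_x/2}(x))\le C\eta E(B_{r_x}(x))+C_{\eta,L}\,r_x^{-A'}.
\]
The number $E^*:=\sup_xr_x^{A'}E(B_{\tau r_x/2}(x))$ is finite. Each ball $B_{r_x}(x)$ is covered by a bounded number of balls $B_{\tau r_y/2}(y)$ with $r_y\ge r_x/2$. Hence $E^*\le C\eta E^*+C_{\eta,L}$. For $\eta$ small this bounds $E^*$, and therefore $E(B_{3/2})$. The bound on $\int_{B_{3/2}}u$ follows by interpolation.
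\end{proof}

\subsection{The proofs of Theorems \ref{th:universal} and \ref{th:partial}}\label{sec:proofloc}
Under $(f_\infty)$, the two propositions combine into a Harnack-type inequality. For every $L$ there exist $\lambda_L\in(0,1]$ and $C_L$ such that, for $u$ admissible in $B_2$,
\begin{equation}\label{H}
\lambda\le\lambda_L,\quad\inf_{B_1}u\le L\qquad\Longrightarrow\qquad\sup_{B_1}u\le C_L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:universal}]
Let $K:=\inf_{B_{1/5}}u$. By \eqref{AR} and \eqref{harnack}, $K^{q-1}\le C(1+K)^{p-1}$. So $K\le C$, and Proposition \ref{prop:B} gives the energy bound.

Let $x\in B_1$ with $u(x)\le L$, and let $r:=\min\{1/2,\lambda_L^{1/p}\}$. By \eqref{H}, $u\le C_L$ in $B_r(x)$. By the interior $C^{1,\alpha}$ estimate \cite{Tolksdorf}, $u$ is $C^1$ near $x$, and $|\nabla u(x)|$ is bounded in terms of $L$. At points where $u=\infty$, continuity follows from lower semicontinuity.

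For $f(s)=s^{q-1}$, take $L=1$ and
\[
r:=\min\big\{\tfrac12\dist(x,\partial D),\ \lambda_L^{1/p}u(x)^{1-q/p}\big\}.
\]
The function $u(x+r\,\cdot)/u(x)$ is admissible in $B_2$, with $\lambda=r^pu(x)^{q-p}\le\lambda_L$. As before, its gradient at the origin is bounded. This is \eqref{gradpower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:partial}]
Let $\Sigma$ be the closed set of points near which $u$ is unbounded. Outside $\Sigma$, $u$ is $C^1$ by \cite{Tolksdorf}. By Proposition \ref{prop:A}, $x\notin\Sigma$ if $r^{p-N}E(B_r(x))+\fint_{B_r(x)}u$ stays bounded as $r\to0$. The first term tends to zero outside an $\mathcal H^{N-p}$-null set, and the second has a finite limit outside a set of zero $p$-capacity \cite[Sections 2.4.3, 4.7 and 4.8]{EG}. So $\Sigma$ has zero $p$-capacity.

Now let $f(s)=s^{q-1}$ and $m:=pq/(q-p)<N$. Outside an $\mathcal H^{N-m}$-null set,
\[
e(r):=r^{m-N}\int_{B_{2r}(x)}(|\nabla u|^p+u^q)\to0\qquad\text{as }r\to0 .
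\]
We may assume $0<e(r)\le1$. The function $v:=e(r)^{-1/q}r^{p/(q-p)}u(x+r\,\cdot)$ is admissible with $\lambda=e(r)^{1-p/q}$, and $\int_{B_2}(|\nabla v|^p+v^q)\le1$. For $r$ small, Proposition \ref{prop:A} shows that $x\notin\Sigma$.
\end{proof}

\subsection{The proof of Theorem \ref{th:main}}\label{sec:proofmain}
\begin{proof}
After a dilation, $u$ solves $-\Delta_pu=R^pf(u)$ in the fixed domain $\Omega$. Near a boundary point we use normal coordinates, in which $g_{iN}=\delta_{iN}$ and $g(0)=I$, and we extend $u$ and $g$ evenly in $x_N$. The extended metric is Lipschitz. By the Neumann condition, the extended function is a weak solution. Dilating the coordinates makes $\|g-I\|_{W^{1,\infty}}$ as small as we wish. Thus there are finitely many charts, defined on $B_2$ and independent of $u$ and of $R\le1$, in which $u$ is admissible with $\lambda\le R^p$. The images of $B_1$ cover $\overline\Omega$.

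We shall also use the following fact. If $v\in W^{1,p}(\Omega)$ solves $-\Delta_pv=h\in L^\infty(\Omega)$ with Neumann conditions, then
\begin{equation}\label{osc}
\osc_\Omega v\le C\|h\|_\infty^{1/(p-1)} .
\end{equation}
Indeed, we may assume $\|h\|_\infty\le1$ and $\int_\Omega v=0$. Testing with $v$ bounds $\|v\|_{W^{1,p}}$. The local boundedness estimate of \cite{Serrin}, applied in the charts, then bounds $\|v\|_\infty$.

(i) Since $\int_\Omega f(u)=0$, condition $(f_{\rm eq})$ shows that $u$ takes the value $1$. By \eqref{harnack} and the connectedness of $\Omega$, we get $\int_\Omega u^\gamma\le C$. So $\inf_{B_1}u\le C$ in every chart, and \eqref{H} gives $u\le C$ for $R$ small. By \eqref{osc},
\begin{equation}\label{near1}
\|u-1\|_\infty\le CR^{p/(p-1)}\|f(u)\|_\infty^{1/(p-1)},
\end{equation}
and (i) follows.

Suppose instead that $(f_\infty')$ holds and $\int_\Omega|\nabla u|^p\le L$. The identity $R^p\int_\Omega uf(u)=\int_\Omega|\nabla u|^p$ and the bound on $\int_\Omega u^\gamma$ control $E$ and $\int u$ in every chart. We then use Proposition \ref{prop:A} in place of \eqref{H}.

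(ii) If $C_1<\infty$, then (i) gives $|f(u)|\le(C_1+1)|u-1|^{p-1}$ for $R$ small. Now \eqref{near1} forces $u\equiv1$ for $R$ small.

Let $C_1=\infty$. Let $\hat f$ be the continuous function that agrees with $f$ on $[\frac12,\frac32]$ and is constant on each side of this interval. Put $\hat F(s):=\int_1^s\hat f$ and
\[
J(u):=\frac1p\int_\Omega|\nabla u|^p-R^p\int_\Omega\hat F(u),\qquad u\in W^{1,p}(\Omega).
\]
Since $\hat f$ is bounded, $J$ is bounded below on the functions with zero mean. Along a Palais--Smale sequence, testing with $u-\fint u$ bounds the gradients. The means are then bounded too, because $\hat F(s)\to\infty$ as $|s|\to\infty$. The usual monotonicity argument gives a convergent subsequence.

Fix a non-constant $\phi\in C^1(\overline\Omega)$. There is $c>0$ such that $|\{|\phi-t|\ge c\}|\ge c$ for all $t\in\R$. Hence, for $s>0$,
\[
\sup_{t\in\R}J(t+s\phi)\le Cs^p-cR^p\min\{\hat F(1-cs),\hat F(1+cs)\}.
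\]
As $C_1=\infty$, we can fix $s$ so small that the right-hand side is negative. We have $J(\pm T+s\phi)\to-\infty$ as $T\to\infty$, and every path between these two points meets the functions with zero mean. The mountain pass theorem gives a critical point $u$ with $J(u)<0$.

The only constant critical point is $1$, and $J(1)=0$, so $u$ is not constant. It takes the value $1$, because $\int_\Omega\hat f(u)=0$. By \eqref{osc}, $|u-1|<1/2$ for $R$ small. Thus $u$ solves the original problem, and $\int_\Omega|\nabla u|^p\le CR^p$.
\end{proof}

\section{Counterexamples and open problems}\label{sec:examples}
To prove Theorem \ref{th:sharp} we shoot inwards from the boundary of a small ball. We then choose $f$, at large values, so that the trajectory arrives regularly at the center.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Put $p':=p/(p-1)$ and $\alpha:=(k-p)/(p-1)$. The inequality $k<pq/(q-p)$ is equivalent to $\alpha(q-1)<k+p'$. If $k>p$, we increase $q$ if necessary so that $\alpha(q-p)>p$, that is, $q-1>\frac{k(p-1)}{k-p}$. We can do so while keeping $\alpha(q-1)<k+p'$ and $q-1<\sigma$. Fix $\eps\in(0,1)$ such that
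\begin{equation}\label{epschoice}
\alpha(q-1)<(k+p')(1-\eps/k).
\end{equation}
If $k>p$, we also require $\alpha_\eps(q-p)>p$, where $\alpha_\eps:=\alpha-\eps/(p-1)$.

On $[0,2]$ let $f(s):=s^{q-1}|s-1|^{p-1}(s-1)$. Suppose that $f$ has been defined on $[0,T]$, $T\ge2$, and has these properties on $[1,T]$: the quotient $f(s)/s^{q-1}$ is non-decreasing and, if $k>p$, $f(s)\le s^\sigma$. For any sufficiently small $R$, we shall extend $f$ with the same properties to $[0,T']$, $T'\ge T+1$, and find a solution in $B_R$ with range $[\frac12,T']$. Repeating this step proves the theorem, because the monotonicity of $f(s)/s^{q-1}$ implies $(f_q)$.

\emph{The outer part.} Set provisionally $f(s):=f(T)(s/T)^{q-1}$ for $s>T$. For decreasing $r<R$, and as long as $\Phi>0$, consider a solution of
\begin{equation}\label{ode}
u'=-(r^{1-k}\Phi)^{\frac1{p-1}},\qquad\Phi'=r^{k-1}f(u),\qquad u(R)=\tfrac12,\quad\Phi(R)=0 .
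\end{equation}
Here $\Phi>0$ for $r<R$ close to $R$, since $f(\frac12)<0$. The functions $\Psi:=-ru'$ and $Y:=r\Phi'/\Phi$ satisfy
\[
\Psi^{p-1}=r^{p-k}\Phi,\qquad Y=\frac{r^pf(u)}{\Psi^{p-1}},\qquad\frac{d\Psi}{du}=\alpha-\frac Y{p-1}.
\]
We claim that there is $r_1\in(0,R)$ such that, as $R\to0$,
\begin{equation}\label{match}
s_1:=u(r_1)\ge T+1,\qquad0<Y(r_1)\le\eps,\qquad\Psi(r_1)\le(\alpha+o(1))s_1 .
\end{equation}

Let $k>p$. We have $Y\ge0$ where $u\ge1$, and $Y\ge-1$ where $u\le1\le\Psi$. Hence $\Psi\le C+\alpha u$. As long as $Y\le\eps$, we also have $\Psi\ge\alpha_\eps(u-\frac12)$, so the solution can be continued. If this went on down to $r=0$, we would get $u\ge cr^{-\alpha_\eps}$ and $Y\ge cr^pu^{q-p}\to\infty$, a contradiction. So $Y$ reaches $\eps$ at a first radius $r_1$. There $s_1>1$ and $\eps\le CR^pf(s_1)$. Thus $s_1\to\infty$ as $R\to0$, and \eqref{match} holds.

Let $k=p$. Then $\Psi^{p-1}=\Phi\le CR^p$. For $R$ small it follows that $u\le3/4$ on $[R^2,R]$, and so $\Phi(R^2)\ge cR^p$. For $r\le R^2$, and while $u\le T+1$, the function $\Phi$ changes by $O(R^{2p})$. Hence $\Psi$ is bounded away from zero, and $u$ reaches $T+1$ at some $r_1<R^2$. There $Y=O(R^p)$ and $\Psi=o(1)$, which gives \eqref{match}.

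\emph{The core.} On $[0,r_1]$ we prescribe
\[
\Phi:=\Phi_0\Big(\frac z{1+z}\Big)^{k/p'},\qquad z:=(r/\delta)^{p'},\qquad\text{so that}\quad Y=\frac k{1+z}.
\]
We choose $\delta,\Phi_0>0$ so that $\Phi$ and $Y$ are continuous at $r_1$. The first equation in \eqref{ode} extends $u$ to a decreasing $C^1$ function on $[0,R]$, with $u'(0)=0$. Put $T':=u(0)$. We use the second equation to redefine $f$ on $[s_1,T']$:
\begin{equation}\label{fcore}
f(u(r)):=r^{1-k}\Phi'(r)=c_1(1+z)^{-1-k/p'} .
\end{equation}
Then $f$ is continuous, and $u$ solves \eqref{main} in $B_R$.

It remains to check the two properties of $f$. In the core, $\hat\Psi:=\Psi(1+z)/z$ equals $c_2(1+z)^{1-k/p}$, and differentiation shows that $\hat\Psi-\alpha u$ is constant. By \eqref{match}, $\hat\Psi/u\le(\alpha+o(1))/(1-\eps/k)$. Therefore \eqref{epschoice} gives, for $R$ small,
\[
\frac{uf'(u)}{f(u)}=(k+p')\frac u{\hat\Psi}\ge q-1 .
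\]
So $f(s)/s^{q-1}$ is non-decreasing.

If $k>p$, the bound $f(s)\le s^\sigma$ holds on $[T,s_1]$ because $q-1<\sigma$. On $[s_1,T']$, \eqref{fcore} and $Y(r_1)=\eps$ give
\[
f\le(k/\eps)^{1+k/p'}f(T)(s_1/T)^{q-1}.
\]
This is at most $s_1^\sigma$ for $R$ small, since $s_1\to\infty$.
\end{proof}

Some cases are not decided by this paper. The nonlinearities just constructed are not powers. For the model nonlinearity with $p\ne2$, we do not know whether Theorem \ref{th:main} holds without an energy bound when \eqref{nonres} fails. Estimate \eqref{gradpower} is false when $pq/(q-p)$ is an integer $k\le N$, as the Aubin--Talenti functions of $\R^k$ show. For these exponents, finitely many for given $N$ and $p$, our method also gives no partial regularity. When $k=p$, we have not located the threshold between the polynomial growth allowed by $(f_\infty)$ and the growth of the example above. Finally, we have not addressed the existence of non-constant solutions in large non-symmetric domains.

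\end{document}
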